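\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thr]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\tab}{\mathrm{t}}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\SD}{SD}
\DeclareMathOperator{\WA}{WA}
\DeclareMathOperator{\WD}{WD}

\begin{document}

\title{A congruence criterion for $W\!$-graph ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen proved that a subideal of a $W\!$-graph ideal is again a
$W\!$-graph ideal if its complement is closed. We give a shorter proof.
We show that the formulas defining a $W\!$-graph ideal amount to a
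congruence modulo $q$ for the translates of a single vector, and obtain
the theorem by applying a quotient map to this congruence. We also
reprove its consequences for Kazhdan--Lusztig left cells that contain
longest elements of standard parabolic subgroups, including those in
type~$A$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Coxeter system $(W,S)$, with Hecke algebra $\Hk$. Howlett and
Nguyen \cite{HN1} call an ideal $\I$ of the left weak order a
\emph{$W\!$-graph ideal} if it indexes a basis of an $\Hk$-module of a
certain form, and they attach a $W\!$-graph to each such ideal. The
delicate requirement in their definition is that some of the structure
constants be polynomials divisible by~$q$. The main theorem of
\cite{N}, Theorem~4.4 there, says that a subideal with closed complement
is again a $W\!$-graph ideal, and that its $W\!$-graph is the
corresponding full subgraph. Nguyen deduces that the left cell containing
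the longest element of a finite standard parabolic subgroup comes from a
$W\!$-graph ideal \cite[Theorem~5.4]{N}. In type~$A$ this validates an
algorithm for the $W\!$-graphs of Specht modules
\cite[Theorem~6.6]{N}.

The proof in \cite{N} passes to a quotient module and establishes, by
induction on length, a straightening formula for the images of the
discarded standard basis vectors. It finds a recursion for the
coefficients, evaluates one of them, and substitutes the formula into the
action of the generators, case by case. The later treatment in
\cite[Remark~5.4 and Lemma~5.5]{HN2} rests on the same formula. We know
of no other proof.

We use Nguyen's quotient module, but need neither the formula nor the
substitutions. Extend the $W\!$-graph basis $(c_w)$ by putting $c_x=0$
for $x\notin\I$. Apart from an eigenvector condition on $c_1$, the
definition of a $W\!$-graph ideal then reduces to
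\[
T_xc_1\equiv c_x \quad\text{modulo}\quad q\sum_{y<x}\mathbb Z[q]\,c_y
\]
for the coset representatives $x$ that lie in $\I$ or are adjacent to
it. This congruence reads the same inside and outside $\I$, so it
survives when more basis vectors are set equal to zero. That observation
is the proof of the theorem. Using a $\mathbb Z[q]$-lattice to pass
canonical bases to quotients is a familiar idea, for instance from
Lusztig's based modules \cite[Chapter~27]{L}; our contribution is to put
the definition of a $W\!$-graph ideal in a form to which it applies.
A different characterization, in terms of the output of the algorithm of
\cite{HN1}, is given in \cite{HN2}.

Section~\ref{s:graphs} fixes notation. Section~\ref{s:ideals} proves the
criterion and Section~\ref{s:sub} the main theorem. The left cells are
treated in Section~\ref{s:cells}, and type~$A$ in Section~\ref{s:A}.
No result of \cite{N} or \cite{HN2} is assumed, and \cite{HN1} enters the
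proof of the main theorem only through the construction of the objects in
its statement.

\section{$W\!$-graphs and cells}\label{s:graphs}

We write $l$ for length, $\le$ for the Bruhat order and $\le_L$ for the
left weak order. An \emph{ideal} is a nonempty subset of $W$ that is
closed downwards under $\le_L$. For $J\subseteq S$, the set $D_J$ of
shortest representatives of the cosets $wW_J$ is an ideal. Deodhar's lemma
\cite[Lemma~2.1(iii)]{D} states that if $w\in D_J$ and $s\in S$ with
$sw\notin D_J$, then $sw=wt>w$ for some $t\in J$.

Put $\A=\mathbb Z[q,q^{-1}]$ and $\A^+=\mathbb Z[q]$. The algebra $\Hk$
has an $\A$-basis $(T_w)_{w\in W}$ with
\begin{equation}\label{mult}
T_sT_w=\begin{cases}T_{sw}&\text{if }sw>w,\\
T_{sw}+(q-q^{-1})T_w&\text{if }sw<w,\end{cases}
\end{equation}
and similarly on the right. It has a ring involution with
$\overline q=q^{-1}$ and $\overline{T_s}=T_s^{-1}$. A \emph{bar
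involution} on an $\Hk$-module is an additive involution with
$\overline{h\alpha}=\overline h\,\overline\alpha$ for all $h\in\Hk$ and
all $\alpha$ in the module.

A \emph{$W\!$-graph} $\Gamma=(V,\mu,\tau)$ consists of a vertex set $V$,
integers $\mu(u,v)$ and subsets $\tau(v)\subseteq S$ such that the rule
\[
T_sv=\begin{cases}-q^{-1}v&\text{if }s\in\tau(v),\\
qv+\sum_{u:\,s\in\tau(u)}\mu(u,v)u&\text{if }s\notin\tau(v)\end{cases}
\]
makes the free module $\A V$ an $\Hk$-module. A \emph{full subgraph}
carries the restrictions of $\mu$ and $\tau$. A subset of $V$ is
\emph{closed} if it spans a submodule. Write $u\le_\Gamma v$ if $u$ lies
in the smallest closed set containing $v$. This is the preorder of
\cite{KL}, generated by the pairs with $\mu(u,v)\ne0$ and
$\tau(u)\nsubseteq\tau(v)$. Its equivalence classes are the \emph{cells}
of $\Gamma$, and the closed sets are its down-sets.

Our only tool is the inversion of a triangular matrix.

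\begin{lem}\label{tri}
Let $X\subseteq W$, let $(c_w)_{w\in X}$ be a basis of an $\A$-module, and
suppose that $b_w=c_w+q\sum_{y<w}a_{y,w}c_y$ for $w\in X$, with
$a_{y,w}\in\A^+$. Then $(b_w)_{w\in X}$ is a basis, and
$c_w=b_w-q\sum_{y<w}a'_{y,w}b_y$ with $a'_{y,w}\in a_{y,w}+q\A^+$.
In particular, for any $x\in W$ the $b_y$ with $y<x$ and the $c_y$ with
$y<x$ have the same $\A^+$-span.
\end{lem}

\begin{proof}
The matrix $U=(a_{y,w})$ is strictly triangular, and only finitely many
elements lie below a given $w$. So $1+qU$ has inverse
$1-qU+q^2U^2-\cdots$, the sum being finite in each column.
\end{proof}

\section{$W\!$-graph ideals}\label{s:ideals}

Let $J\subseteq S$ and let $\I\subseteq D_J$ be an ideal. For $w\in\I$,
partition $S$ into
\begin{align*}
\SA(w)&=\{s\mid w<sw\in\I\},&
\SD(w)&=\{s\mid sw<w\},\\
\WA(w)&=\{s\mid w<sw\in D_J\setminus\I\},&
\WD(w)&=\{s\mid sw\notin D_J\}.
\end{align*}

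\begin{defn}[{\cite[Section~5]{HN1}}]\label{def}
The ideal $\I$ is a \emph{$W\!$-graph ideal with respect to $J$} if some
$\Hk$-module has a bar involution and an $\A$-basis $(b_w)_{w\in\I}$,
called the \emph{standard basis}, such that $\overline{b_1}=b_1$ and
\begin{equation}\label{action}
T_sb_w=\begin{cases}
b_{sw}&\text{if }s\in\SA(w),\\
b_{sw}+(q-q^{-1})b_w&\text{if }s\in\SD(w),\\
-q^{-1}b_w&\text{if }s\in\WD(w),\\
qb_w-\sum_{y\in\I,\,y<sw}r^s_{y,w}b_y&\text{if }s\in\WA(w),
\end{cases}
\end{equation}
for some $r^s_{y,w}\in q\A^+$.
\end{defn}

The associated $W\!$-graph is constructed in
\cite[Lemma~7.2, Corollary~7.4, Theorems 7.3 and~7.5]{HN1}, as follows.
The module has a unique basis $(c_w)_{w\in\I}$ of bar-invariant elements,
its \emph{$W\!$-graph basis}, with
\begin{equation}\label{btoc}
b_w=c_w+q\sum_{y\in\I,\,y<w}q_{y,w}c_y,\qquad q_{y,w}\in\A^+.
\end{equation}
The $q_{y,w}$ depend only on $\I$ and $J$. The module is afforded by the
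$W\!$-graph $\Gamma(\I,J)$ with vertices $c_w$ in which
\begin{equation}\label{tau}
\tau(c_w)=\{s\in S\mid sw<w\text{ or }sw\notin D_J\},
\end{equation}
and $\mu(c_y,c_w)=\mu(c_w,c_y)$ is the constant term of $q_{y,w}$ for
$y<w$, all other values of $\mu$ being zero.

To state the criterion, put
\[
\I^+=D_J\cap(\I\cup S\I)=\I\cup\{sw\mid w\in\I,\ s\in\WA(w)\}.
\]

\begin{prop}\label{crit}
Let $\I\subseteq D_J$ be an ideal, and let $M$ be an $\Hk$-module with a
bar involution and a basis $(c_w)_{w\in\I}$ of bar-invariant elements.
Put $c_x=0$ for $x\in W\setminus\I$, and $L_x=\sum_{y<x}\A^+c_y$ for
$x\in W$. The following are equivalent.
\begin{itemize}
\item[(a)] $\I$ is a $W\!$-graph ideal with respect to $J$, with module
$M$ and $W\!$-graph basis $(c_w)_{w\in\I}$.
\item[(b)] $T_tc_1=-q^{-1}c_1$ for all $t\in J$, and
\begin{equation}\label{cong}
T_xc_1\equiv c_x\pmod{qL_x}\qquad\text{for all }x\in\I^+.
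\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Put $b_x=T_xc_1$ for $x\in W$. Under (a), the $b_w$ with $w\in\I$ are the
standard basis, by \eqref{btoc} at $w=1$ and the first line of
\eqref{action}. Since $\WD(1)=J$, each of (a) and (b) therefore includes
both \eqref{btoc}, which is \eqref{cong} for $x\in\I$, and the equations
$T_tc_1=-q^{-1}c_1$ for $t\in J$. So we may assume these.

By Lemma~\ref{tri}, $(b_w)_{w\in\I}$ is a basis of $M$ and
$L_x=\sum_{y\in\I,\,y<x}\A^+b_y$. The first two lines of \eqref{action}
hold by \eqref{mult}. The third holds because Deodhar's lemma gives
$T_sT_w=T_wT_t$ with $t\in J$. In the fourth, put $x=sw$. The left side
is $b_x$. Since $w<x$, the right side ranges over exactly $qL_x$ as the
$r^s_{y,w}$ range over $q\A^+$. As $c_x=0$, this line is equivalent to
\eqref{cong} at $x$, and the elements $x$ that arise are precisely those
of $\I^+\setminus\I$.
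\end{proof}

\section{Subideals}\label{s:sub}

In this section $\I_0$ is a $W\!$-graph ideal with respect to $J$, with
module $M_0$. A superscript $0$ marks the objects attached to it. We can
now prove the main theorem.

\begin{thr}[{\cite[Theorem~4.4]{N}}]\label{main}
Let $\I\subseteq\I_0$ be an ideal such that
$\{c^0_w\mid w\in\I_0\setminus\I\}$ is closed. Then $\I$ is a
$W\!$-graph ideal with respect to $J$, and $c_w\mapsto c_w^0$ is an
isomorphism from $\Gamma(\I,J)$ to the full subgraph of $\Gamma(\I_0,J)$
on $\{c^0_w\mid w\in\I\}$.
\end{thr}

\begin{proof}
Let $M$ be the quotient of $M_0$ by the span of the closed set. This span
is bar-stable, so $M$ inherits a bar involution. For $x\in W$ let $c_x$
be the image of $c^0_x$. Then $(c_w)_{w\in\I}$ is a bar-invariant basis
of $M$, and $c_x=0$ for $x\notin\I$. The quotient map sends $L^0_x$ to
$L_x$, and $\I^+\subseteq\I_0^+$. Hence it carries condition~(b) of
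Proposition~\ref{crit} for $\I_0$ to condition~(b) for $\I$, and so $\I$
is a $W\!$-graph ideal with $W\!$-graph basis $(c_w)_{w\in\I}$.

It also carries \eqref{btoc} for $\I_0$ to \eqref{btoc} for $\I$, so
$q_{y,w}=q^0_{y,w}$ for $y<w$ in $\I$ and the functions $\mu$ agree.
The functions $\tau$ agree because \eqref{tau} does not involve the
ideal.
\end{proof}

\begin{rem}
The straightening formula \cite[Lemma~4.2]{N} is a by-product. For
$x\in\I_0\setminus\I$, the image of \eqref{cong} says that the image of
$b^0_x$ lies in $qL_x=q\sum_{y\in\I,\,y<x}\A^+b_y$.
\end{rem}

The applications need two supplements, which are found in
\cite[Theorem~5.2]{HN2} and \cite[Lemmas 4.5 and~4.9]{N} respectively.

\begin{cor}\label{top}
\textup{(i)} Theorem~\ref{main} holds for every nonempty subset
$\I\subseteq\I_0$ such that $\{c^0_w\mid w\in\I_0\setminus\I\}$ is
closed.

\textup{(ii)} The cell containing $c^0_1$ is the unique maximal cell of
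$\Gamma(\I_0,J)$. Its index set $\I_1$ is a $W\!$-graph ideal with
respect to $J$, and $\Gamma(\I_1,J)$ is isomorphic to the full subgraph on
this cell.
\end{cor}

\begin{proof}
(i) Let $w<sw$ lie in $\I_0$, where $s\in S$. Let $F$ be the $\A$-span of
the $b^0_z$, or equivalently of the $c^0_z$, with $l(z)\le l(w)$. By
\eqref{action}, $T_sb^0_y\in F$ whenever $l(y)<l(w)$. Hence
$T_sc^0_w\equiv T_sb^0_w=b^0_{sw}\equiv c^0_{sw}$ modulo $F$, and any
closed set containing $c^0_w$ contains $c^0_{sw}$. Thus $sw\in\I$ implies
$w\in\I$, and $\I$ is an ideal.

(ii) Since $c^0_1$ generates $M_0$, every vertex lies below $c^0_1$ in
the preorder. Its cell is therefore the greatest one, and has closed
complement. Apply~(i).
\end{proof}

\section{Left cells containing longest elements}\label{s:cells}

We recall from \cite[Theorems 1.1 and~1.3, \S2.3]{KL} that $\Hk$ has a
basis of bar-invariant elements
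\[
C_w=T_w-q\sum_{y<w}p_{y,w}T_y,\qquad p_{y,w}\in\A^+,
\]
such that $C_wT_t=-q^{-1}C_w$ whenever $t\in S$ and $wt<w$. These elements
are the vertices of a $W\!$-graph $\Gamma(W)$ affording the left regular
module. Here $\tau(C_w)=\{s\mid sw<w\}$, and
$\mu(C_y,C_w)=\mu(C_w,C_y)$ is the constant term of $p_{y,w}$ for $y<w$,
all other values being zero. The index sets of the cells of $\Gamma(W)$
are the \emph{left cells} of $W$.

Assume that $W_J$ is finite, with longest element $w_J$. For $y,d\in D_J$
we have $yw_J<dw_J$ if and only if $y<d$, by the subword property and
because the projection $W\to D_J$ preserves order
\cite[Proposition~2.5.1]{BB}. The next result is known: it combines
\cite[Proposition~3.4]{D}, \cite[Lemma~2.8]{G} and
\cite[Section~8]{HN1}, as in \cite[Section~5]{N}. The criterion lets us
prove it directly.

\begin{prop}\label{DJ}
The set $\{C_{dw_J}\mid d\in D_J\}$ is closed in $\Gamma(W)$. Moreover
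$D_J$ is a $W\!$-graph ideal with respect to $J$, and
$c_d\mapsto C_{dw_J}$ is an isomorphism from $\Gamma(D_J,J)$ to the full
subgraph on this set.
\end{prop}

\begin{proof}
Let $E$ be the left ideal of all $h\in\Hk$ with $hT_t=-q^{-1}h$ for all
$t\in J$. Comparing coefficients, $h=\sum a_zT_z$ lies in $E$ exactly when
$a_z=-qa_{zt}$ for all $t\in J$ and all $z<zt$. So if
$e=\sum_{u\in W_J}(-q)^{l(w_J)-l(u)}T_u$, then $(T_de)_{d\in D_J}$ is a
basis of $E$, and the coordinate of $h\in E$ at $T_de$ is $a_{dw_J}$.
In particular the elements $c_d=C_{dw_J}$, which lie in $E$, satisfy
\[
c_d=T_de-q\sum_{y\in D_J,\,y<d}p_{yw_J,dw_J}T_ye,
\]
and $c_1=e$. By Lemma~\ref{tri} they form a basis of $E$. Hence they form
a closed set, and $E$ is bar-stable. The same lemma gives \eqref{cong}
on $D_J^+=D_J$, with $q_{y,d}\equiv p_{yw_J,dw_J}$ modulo $q$. Since also
$J\subseteq\tau(C_{w_J})$, Proposition~\ref{crit} applies to $E$, and the
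functions $\mu$ agree.

Finally, if $sd\in D_J$ then $sdw_J<dw_J$ exactly when $sd<d$, while if
$sd\notin D_J$ then $sdw_J=dtw_J<dw_J$ for some $t\in J$. By \eqref{tau},
the functions $\tau$ agree.
\end{proof}

\begin{thr}[{\cite[Theorem~5.4]{N}}]\label{cell}
The left cell containing $w_J$ is $\I_1w_J$, where $\I_1\subseteq D_J$
indexes the maximal cell of $\Gamma(D_J,J)$. The set $\I_1$ is a
$W\!$-graph ideal with respect to $J$, and $\Gamma(\I_1,J)$ is isomorphic
to the $W\!$-graph of this left cell.
\end{thr}

\begin{proof}
The cells of a full subgraph on a closed set are cells of the whole graph.
So Proposition~\ref{DJ} identifies the cell of $c_1$ in $\Gamma(D_J,J)$
with that of $C_{w_J}$ in $\Gamma(W)$. Apply Corollary~\ref{top}(ii) with
$\I_0=D_J$.
\end{proof}

\section{Left cells in type $A$}\label{s:A}

Let $W$ be the symmetric group on $\{1,\dots,n\}$, acting from the left on
the entries of tableaux, and let $\lambda$ be a partition of $n$. Let
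$\tab_\lambda$ and $\tab^\lambda$ be the tableaux of shape $\lambda$
filled with $1,\dots,n$ down successive columns and along successive rows
respectively. Choose $J$ so that $W_J$ is the column stabilizer of
$\tab_\lambda$, and define $v_\lambda$ by
$v_\lambda\tab_\lambda=\tab^\lambda$.

We use three classical facts. First, by \cite[Lemma~1.5]{DJ},
\[
\I_\lambda:=\{v\in W\mid v\tab_\lambda\text{ is standard}\}
=\{v\in W\mid v\le_Lv_\lambda\}.
\]
Second, row insertion of $w(1),\dots,w(n)$ gives a bijection
$w\mapsto(P(w),Q(w))$ from $W$ to the pairs of standard tableaux of equal
shape \cite[Theorem~3.1.1]{Sa}. Third, the left cells are the fibres of
the recording tableau $Q$ \cite{KL}, \cite[Theorem~A]{Ar}.

\begin{thr}[{\cite[Proposition~6.5 and Theorem~6.6]{N}}]
The left cell containing $w_J$ is $\I_\lambda w_J$. The ideal
$\I_\lambda$ is a $W\!$-graph ideal with respect to $J$, and
$\Gamma(\I_\lambda,J)$ is isomorphic to the $W\!$-graph of this cell.
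\end{thr}

\begin{proof}
We use the standard insertion of a column word, as in
\cite[Lemma~6.3]{N}. Let $t=v\tab_\lambda$ be standard. The sequence
$vw_J(1),\dots,vw_J(n)$ lists the columns of $t$ from left to right, each
from the bottom up. Suppose that insertion has rebuilt the first $j-1$
columns of $t$. Each entry $t(i,j)$ exceeds everything in rows
$1,\dots,i$ of those columns. So the entries of column $j$ arrive in turn
at the box $(1,j)$, each pushing its predecessors from that column down
one row. This rebuilds column $j$, creating its boxes from the top down.
Hence $P(vw_J)=t$ and $Q(vw_J)=\tab_\lambda$.

As $t$ runs through all standard tableaux of shape $\lambda$, bijectivity
gives $\I_\lambda w_J=Q^{-1}(\tab_\lambda)$. This is a left cell, and it
contains $w_J$. Now apply Theorem~\ref{cell}.
\end{proof}

\begin{rem}
In the language of \cite{HN1}, $v_\lambda$ is a $W\!$-graph determining
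element. The module of the cell is isomorphic to the Specht module
$S^\lambda$ \cite{MP}, so the algorithm of \cite{HN1}, applied to
$\I_\lambda$, produces a $W\!$-graph for $S^\lambda$.
\end{rem}

\end{document}
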